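\documentclass[12pt,letterpaper,reqno]{amsart}
\usepackage{amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Fractional Schr\"odinger equations]{An Elementary Approach to Fractional Schr\"odinger Equations in Sobolev Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix $\sigma\in(0,1)\setminus\{\frac12\}$ and consider, on $\R^d$,
$$i\partial_tu+(-\Delta)^\sigma u+\mu|u|^{p-1}u=0,\quad u(0)=u_0\in H^s.$$
We give short proofs of the theorems of Hong and Sire on local well-posedness, small data scattering and ill-posedness. The dispersive estimate comes from one integration by parts, and the chain rule from a pointwise inequality for finite differences. Neither Littlewood--Paley theory nor the stationary phase theorem is used. When $p$ is not an odd integer, we prove well-posedness under the condition $s<p$, and we show that some upper bound on $s$ is necessary.
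\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $\sigma\in(0,1)\setminus\{\frac12\}$, $p>1$ and $\mu=\pm1$. This paper is about the initial value problem
\begin{equation}\tag{$\textup{NLS}_\sigma$}
i\partial_tu+(-\Delta)^\sigma u+\mu F(u)=0,\quad u(0)=u_0\in H^s(\R^d),
\end{equation}
where $F(z)=|z|^{p-1}z$ and $(-\Delta)^\sigma$ has symbol $|\xi|^{2\sigma}$. The model goes back to Laskin's fractional quantum mechanics \cite{La}.

Cho, Hwang, Kwon and Lee \cite{CHKL} studied the cubic equation on the line for $\sigma>\frac12$, using Bourgain spaces. The theory for general dimensions and powers is due to Hong and Sire \cite{HS}, and was extended by Dinh \cite{Di}. Our aim is to prove the four theorems of \cite{HS} by more elementary means.

Two exponents govern the problem:
$$s_c=\frac d2-\frac{2\sigma}{p-1}\qquad\text{and}\qquad s_g=\frac{1-\sigma}2.$$
The first comes from scaling, and the second from the approximate Galilean symmetry of the equation.

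The Strichartz estimates for $U(t)=e^{it(-\Delta)^\sigma}$ lose derivatives \cite{COX}. For this reason one places $F(u)$ in $L^1_tH^s_x$, which calls for a bound on $u$ in $L^{p-1}_tL^\infty_x$. Accordingly, a \emph{solution} on $I=[0,T)$ is a function $u\in C(I;H^s)\cap L^{p-1}(I;L^\infty)$ such that
\begin{equation}\label{duhamel}
u(t)=\Phi_{u_0}(u)(t):=U(t)u_0+i\mu\int_0^tU(t-\tau)F(u(\tau))\,d\tau.
\end{equation}
\emph{Local well-posedness} means that every element of $H^s$ has a neighborhood, and a time $T>0$, for which the solution exists, is unique, and depends continuously on $u_0$ in the norm of $L^\infty(I;H^s)$.

\subsection*{Main results}
In the first three theorems we assume that
\begin{equation}\tag{H}\label{H}
p\text{ is an odd integer,}\quad\text{or}\quad s<p.
\end{equation}
This condition is discussed in Remark \ref{on H}.

\begin{theorem}[Subcritical well-posedness]\label{sub}
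Assume \eqref{H} and one of the following:
$$\left\{\begin{aligned}
&d=1,&&2\le p<5,&&s\ge s_g;\\
&d=1,&&p\ge5,&&s>s_c;\\
&d\ge2,&&p\ge3,&&s>s_c.
\end{aligned}\right.$$
Then $(\textup{NLS}_\sigma)$ is locally well-posed in $H^s$, and the existence time depends only on a bound for $\|u_0\|_{H^s}$.
\end{theorem}

\begin{theorem}[Critical well-posedness]\label{crit}
Let $d=1$ and $p\ge5$, or $d\ge2$ and $p>3$. If \eqref{H} holds for $s=s_c$, then $(\textup{NLS}_\sigma)$ is locally well-posed in $H^{s_c}$.
\end{theorem}

In \cite{HS}, the critical $L^{p-1}_tL^\infty_x$ bound is extracted from frequency-localized Strichartz norms by a multilinear dyadic summation. The shortest route we know in the literature uses instead the $L^q_tL^\infty_x$ estimate of Guo, Li, Nakanishi and Yan \cite[Proposition 2.1]{GLNY}, followed by the chain rule and a contraction, as Hidano and Wang \cite{HW} do for $\sigma=\frac12$. We keep that outline. Both of its main estimates are known, and our contribution is to simplify their proofs.

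\begin{itemize}
\item The proof in \cite{GLNY} sums frequency-localized dispersive estimates. Its endpoint case, which is needed for $s=s_g$, takes a separate case analysis based on van der Corput's lemma. We observe that the decay required is always slower than $|t|^{-1}$. One integration by parts in the whole kernel therefore suffices, in every dimension and at the endpoint too (Lemma \ref{kernel}).
\item The proof of the chain rule in \cite{HW}, which follows \cite{GOV}, expands high-order differences of $F(u)$ into products and bounds these by interpolation between Besov spaces. We compare $F$ with a Taylor polynomial and $u$ with a Lagrange polynomial. Only two kinds of terms remain (Lemma \ref{chain}).
\end{itemize}

Beyond elementary analysis, the only result we quote for well-posedness is the Hardy--Littlewood--Sobolev inequality on the line. A single fixed point argument covers all cases, including $(d,p)=(1,5)$ in Theorem \ref{crit}, which is not in \cite{HS}. It also gives scattering.

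\begin{theorem}[Scattering for small data]\label{scat}
Under the hypotheses of Theorem \ref{crit}, if $\|u_0\|_{H^{s_c}}$ is small enough, then the solution is global and there are $u_\pm\in H^{s_c}$ with
$$\|u(t)-U(t)u_\pm\|_{H^{s_c}}\to0\quad\text{as }t\to\pm\infty.$$
\end{theorem}

\begin{remark}\label{on H}
The statements in \cite{HS} carry no upper bound on $s$. Read literally, they fail when $p$ is not an odd integer: Proposition \ref{rough} gives counterexamples for large $s$, and for $s=s_c$ in high dimensions. The restriction enters their proof through the chain rule \eqref{moser}, and Dinh \cite{Di} makes it explicit as $\lceil s\rceil\le p$. Our proof of existence and uniqueness works at every $s$ for which \eqref{moser} is available (Remark \ref{only}). We make no further claim for $s\ge p$; see \cite{PT} for the status of \eqref{moser} in that range. In Theorems \ref{crit} and \ref{scat}, \eqref{H} is automatic if $d\le6$.
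\end{remark}

The last theorem concerns the failure of uniform continuity of the solution map.

\begin{theorem}[Ill-posedness]\label{ill}
Suppose that $p$ is an odd integer, or that $p\ge2$ and $p>1+\frac d2$. Let $s<\max(s_c,ds_g)$. There is $c_0>0$ with the following property. For all $\epsilon,\delta\in(0,1)$ there are $t\in(0,\delta)$ and solutions $u_1,u_2$ on $[0,t]$, with Schwartz initial data, such that
$$\|u_j(0)\|_{H^s}\le\epsilon,\qquad\|u_1(0)-u_2(0)\|_{H^s}\le\delta,\qquad\|u_1(t)-u_2(t)\|_{H^s}\ge c_0\epsilon.$$
\end{theorem}

This contains the result of \cite{HS}, where $d\le3$, $\sigma>\frac d4$ and $s_c<s<0$. It also reaches the exponent $s_g$, as was expected there. For the cubic equation on the line with $\sigma>\frac12$, an interval of exponents ending at $s_g$ was obtained in \cite{CHKL}. As in \cite{HS}, the mechanism is the phase decoherence of Christ, Colliander and Tao \cite{CCT}. We write the equation exactly in a moving frame, so that no pseudo-Galilean error has to be estimated.

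Implicit constants depend only on $d$, $\sigma$, $p$ and the exponents at hand. We abbreviate $L^q(I;X)$ to $L^q_IX$ and write $\la\xi\ra=(1+|\xi|^2)^{1/2}$.

\section{Strichartz Estimates}

In this section $a=2\sigma$, so that $a\neq1$. A \emph{cutoff} is a function $\chi\in C^1_c(\R^d\setminus\{0\})$ with $0\le\chi\le1$ and $|\xi||\nabla\chi|\le1$. The class of cutoffs is invariant under dilations. Taking a slowly varying function of $\log|\xi|$, one finds a cutoff equal to $1$ on any given compact subset of $\R^d\setminus\{0\}$.

The next proof uses a known device: integrate by parts without locating the critical point, and then take the gradient of the phase as a new variable. See \cite{ABZ} and its references.

\begin{lemma}[Kernel bound]\label{kernel}
Let $0<\gamma<1$ and $\gamma\le\frac d2$. Uniformly in $x\in\R^d$, $t\ne0$ and the cutoff $\chi$,
$$K(t,x):=\int e^{i(x\cdot\xi+t|\xi|^a)}\chi(\xi)|\xi|^{a\gamma-d}\,d\xi\quad\text{satisfies}\quad|K(t,x)|\lesssim|t|^{-\gamma}.$$
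\end{lemma}

\begin{proof}
By dilation and complex conjugation we may take $t=1$. Put
$$\phi=x\cdot\xi+|\xi|^a,\qquad\rho=1+|\xi|^a,\qquad W=|\xi|\nabla\phi,\qquad E=\rho+|W|^2.$$
Then $(\rho-i|\xi|W\cdot\nabla)e^{i\phi}=Ee^{i\phi}$. Writing $B=\chi|\xi|^{a\gamma-d}$ and integrating by parts, we get
$$K(1,x)=\int e^{i\phi}\Big[\frac{\rho B}{E}+i\operatorname{div}\Big(\frac{|\xi|BW}{E}\Big)\Big]d\xi.$$
Since $|\nabla^2\phi|\lesssim|\xi|^{a-2}$, we have $|\xi||\nabla W|\lesssim\rho+|W|$, and hence $|\xi||\nabla E|\lesssim E+\rho|W|$. Also $|\nabla(|\xi|B)|\lesssim|\xi|^{a\gamma-d}$ and $|W|^2\le E$. Therefore
\begin{equation}\label{positive}
|K(1,x)|\lesssim\int|\xi|^{a\gamma}\,\frac{\rho+|W|}{\rho+|W|^2}\,\frac{d\xi}{|\xi|^d}.
\end{equation}

Let $\zeta=a|\xi|^{a-2}\xi$, so that $|W|=a|\xi|^a|x+\zeta|/|\zeta|$. The middle factor in \eqref{positive} is always at most $\frac32$. Where $|\xi|\ge1$ and $|x+\zeta|\ge\frac12|\zeta|$, we have $|W|\gtrsim\rho$, and that factor is $O(|\xi|^{-a})$. This region and the unit ball thus contribute at most a constant times
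$$\int|\xi|^{a\gamma}\min(1,|\xi|^{-a})\frac{d\xi}{|\xi|^d}<\infty.$$

In the remaining region, $\frac12|\zeta|<|x|<\frac32|\zeta|$ and $|\xi|\ge1$. As $a\ne1$, it follows that $\rho\sim|\xi|^a\sim\lambda:=|x|^{a/(a-1)}$. Use the variable $y=(x+\zeta)/|x|$. Then $|y|<1$ and $|W|\sim\lambda|y|$, and polar coordinates show that
$$\frac{d\xi}{|\xi|^d}=\frac1{|a-1|}\frac{d\zeta}{|\zeta|^d}\sim dy.$$
So this region contributes at most a constant times
$$\int_{|y|<1}\frac{\lambda^\gamma\,dy}{1+\lambda|y|^2}.$$
If $2\gamma<d$, the integrand is bounded by the integrable function $|y|^{-2\gamma}$. Otherwise $d=1$ and $\gamma=\frac12$, and the integral is at most $\pi$.
\end{proof}

We pass to a space-time estimate by the usual $TT^*$ argument, as in \cite{KPV,GLNY}. It uses the Hardy--Littlewood--Sobolev inequality \cite[Theorem 4.3]{LL} in the form
\begin{equation}\label{HLS}
\iint_{\R^2}\frac{|h(t)h(t')|}{|t-t'|^{2/q}}\,dt\,dt'\lesssim\|h\|_{L^{q'}(\R)}^2,\qquad2<q<\infty,\quad\frac1q+\frac1{q'}=1.
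\end{equation}

\begin{proposition}[$L^q_tL^\infty_x$ estimate]\label{str}
Let $2<q<\infty$, $q\ge\frac4d$ and $s\ge\frac d2-\frac{2\sigma}q$. There is $C_0\ge1$ such that, for every $I=[0,T)$,
\begin{align*}
\|U(t)f\|_{L^q_\R L^\infty}&\le C_0\|f\|_{H^s},\\
\Big\|\int_0^tU(t-\tau)G(\tau)\,d\tau\Big\|_{L^q_IL^\infty}&\le C_0\|G\|_{L^1_IH^s}.
\end{align*}
\end{proposition}

\begin{proof}
The second bound follows from the first by Minkowski's inequality. For the first, by density let $\hat f\in C_c^\infty(\R^d\setminus\{0\})$, and take a cutoff $\chi$ equal to $1$ on the support of $\hat f$. Set $\gamma=2/q$, so that $0<\frac12(d-a\gamma)\le s$. For $g\in C_c^\infty(\R^{1+d})$, Fourier inversion and the Cauchy--Schwarz inequality give
\begin{align*}
\Big|\iint(U(t)f)\,g\,dx\,dt\Big|^2
&\lesssim\|f\|_{H^s}^2\int\chi(\xi)|\xi|^{a\gamma-d}\Big|\iint e^{i(x\cdot\xi+t|\xi|^a)}g\,dx\,dt\Big|^2d\xi\\
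&=\|f\|_{H^s}^2\int K(t-t',x-x')\,g(t,x)\overline{g(t',x')}\,dx\,dt\,dx'\,dt'.
\end{align*}
By Lemma \ref{kernel} and \eqref{HLS}, the last integral is $O(\|g\|_{L^{q'}_\R L^1}^2)$. Duality finishes the proof.
\end{proof}

\section{Local Well-posedness}

We first prove the chain rule, and then one existence statement from which Theorems \ref{sub}--\ref{scat} are read off. Write $\Delta_hf=f(\cdot+h)-f$. For $f\in L^2$ and an integer $j>s>0$, Plancherel's theorem gives
\begin{equation}\label{diff}
\int\|\Delta_h^jf\|_{L^2}^2\frac{dh}{|h|^{d+2s}}=c_{d,j,s}\|f\|_{\dot H^s}^2,\qquad0<c_{d,j,s}<\infty.
\end{equation}

\begin{lemma}[Chain rule]\label{chain}
Let $G:\R^n\to\mathbb C$ be smooth away from $0$ and positively homogeneous of degree $p\ge1$. Let $s>0$, with $s<p$ unless $G$ is a polynomial. Then, for $u\in H^s\cap L^\infty$ with values in $\R^n$,
\begin{equation}\label{moser}
\|G(u)\|_{H^s}\lesssim\|u\|_{L^\infty}^{p-1}\|u\|_{H^s}.
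\end{equation}
\end{lemma}

\begin{proof}
Normalize $\|u\|_{L^\infty}=1$. Since $|G(u)|\lesssim|u|$, only the $\dot H^s$ norm needs attention. Fix integers $k>s$ and $m\ge pk$. Given $x$ and $h$, let $z_j=u(x+jh)$ for $0\le j\le m$, and let $\Delta$ denote the forward difference in $j$.

Let $Q$ be the Taylor polynomial of $G$ at $z_0$ of order $\ell=\lceil p\rceil-1$. The derivatives of $G$ of order $\ell$ are homogeneous of degree $p-\ell\in(0,1]$, and hence H\"older continuous with that exponent. Thus $|G(z)-Q(z)|\lesssim|z-z_0|^p$. If $G$ is a polynomial, take $Q=G$ instead. In both cases $Q$ has bounded coefficients and degree at most $p$.

Let $P$ be the $\R^n$-valued polynomial of degree less than $k$ with $P(j)=z_j$ for $0\le j<k$. The sequence $z_j-P(j)$ begins with $k$ zeros and has the same $k$-th differences as $z_j$. Hence, for $0\le j\le m$,
$$|z_j-P(j)|\lesssim\sum_{i=0}^{m-k}|\Delta^kz_i|\lesssim1.$$
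The polynomial $Q\circ P$ has degree less than $m$, so $\Delta^m$ annihilates it. We may therefore replace $G(z_j)$ by $[G(z_j)-Q(z_j)]+[Q(z_j)-Q(P(j))]$ when taking $\Delta^m$. This gives
\begin{equation}\label{pointwise}
|\Delta_h^m(G(u))(x)|\lesssim\sum_{i=0}^{m-1}|\Delta_hu(x+ih)|^p+\sum_{i=0}^{m-k}|\Delta_h^ku(x+ih)|,
\end{equation}
where the first sum is absent if $G$ is a polynomial. By \eqref{diff}, the second sum contributes $O(\|u\|_{\dot H^s})$ to $\|G(u)\|_{\dot H^s}$.

For the first sum we have $s<p$, and we use Marchaud's argument \cite{Ma}. For $\epsilon>0$ and $j\ge1$ define the finite quantities
$$M_j=\Big(\int_{|h|>\epsilon}\|\Delta_h^ju\|_{L^{2p}}^{2p}\frac{dh}{|h|^{d+2s}}\Big)^{1/(2p)}.$$
Expanding $\Delta_{2h}^j=(2+\Delta_h)^j\Delta_h^j$ gives
$$2^j\|\Delta_h^ju\|_{L^{2p}}\le\|\Delta_{2h}^ju\|_{L^{2p}}+C\|\Delta_h^{j+1}u\|_{L^{2p}},$$
so $2^jM_j\le2^{s/p}M_j+CM_{j+1}$. As $s/p<1$, this means $M_j\lesssim M_{j+1}$. Since $|\Delta_h^ku|\le2^k$, we conclude from \eqref{diff} that $M_1^{2p}\lesssim M_k^{2p}\lesssim\|u\|_{\dot H^s}^2$. Letting $\epsilon\to0$ bounds the contribution of the first sum.
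\end{proof}

Now suppose that $q$ is an exponent with
\begin{equation}\label{q}
2<q<\infty,\qquad q\ge\max\Big(p-1,\frac4d\Big),\qquad s\ge\frac d2-\frac{2\sigma}q.
\end{equation}
This forces $s>0$. Put $\theta=1-\frac{p-1}q\ge0$. If $\theta=0$, we allow $T=\infty$ and read $T^\theta$ as $1$.

\begin{proposition}[Fixed point]\label{fixed}
Assume \eqref{H} and \eqref{q}. There is $c>0$ such that the following holds whenever $0<\delta\le R$ and $T^\theta\delta^{p-2}R\le c$. For each $u_0$ in the open set
$$\mathcal D=\big\{f\in H^s:\ \|f\|_{H^s}<R,\ \|U(t)f\|_{L^q_IL^\infty}<\delta\big\},\qquad I=[0,T),$$
there is a unique solution $u$ on $I$. It satisfies $F(u)\in L^1_IH^s$, and $u_0\mapsto u$ is continuous from $\mathcal D$ to $L^\infty_IH^s$.
\end{proposition}

\begin{proof}
The set $\mathcal D$ is open by Proposition \ref{str}. Fix $r>s$, with $r<p$ unless $p$ is an odd integer. Let $u,v$ have norm at most $2\delta$ in $L^q_IL^\infty$. We use Lemma \ref{chain}, the inequality
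\begin{equation}\label{lip0}
|F(u)-F(v)|\lesssim(|u|^{p-1}+|v|^{p-1})|u-v|,
\end{equation}
and H\"older's inequality in time. For $b\in\{s,r\}$ they give
\begin{equation}\label{kappa}
\begin{aligned}
\|F(u)\|_{L^1_IH^b}&\le\kappa\|u\|_{L^\infty_IH^b},\\
\|F(u)-F(v)\|_{L^1_IL^2}&\le\kappa\|u-v\|_{L^\infty_IL^2},
\end{aligned}
\end{equation}
where $\kappa=CT^\theta\delta^{p-1}\le Cc\delta/R$. Choose $c$ so that $\kappa\le\delta/(2C_0R)\le\frac12$.

\emph{Existence and uniqueness.} Consider the set
$$\mathcal B=\big\{u:\ \|u\|_{L^q_IL^\infty}\le2\delta,\ \ \|u\|_{L^\infty_IH^b}\le2\|u_0\|_{H^b}\text{ for }b=s,r\big\},$$
where the condition for $b=r$ is void if $u_0\notin H^r$. Following Kato \cite{Ka}, we give it the metric of $L^\infty_IL^2$, in which it is complete by Fatou's lemma. For $u\in\mathcal B$, Proposition \ref{str} and \eqref{kappa} yield
\begin{align*}
\|\Phi_{u_0}(u)\|_{L^q_IL^\infty}&\le\delta+2C_0\kappa R\le2\delta,\\
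\|\Phi_{u_0}(u)\|_{L^\infty_IH^b}&\le(1+2\kappa)\|u_0\|_{H^b}\le2\|u_0\|_{H^b}.
\end{align*}
By \eqref{kappa}, $\Phi_{u_0}$ is thus a contraction of $\mathcal B$. Its fixed point has $F(u)\in L^1_IH^s$, so $u\in C(I;H^s)$. Uniqueness among all solutions follows from \eqref{lip0} and Gronwall's inequality in $L^2$. Moreover, the solutions with data $u_0,v_0\in\mathcal D$ satisfy
\begin{equation}\label{two}
\|u-v\|_{L^\infty_IL^2}\le2\|u_0-v_0\|_{L^2},\qquad\|u\|_{L^\infty_IH^r}\le2\|u_0\|_{H^r}.
\end{equation}

\emph{Continuity.} This follows from \eqref{two} by the truncation argument of Bona and Smith \cite{BS}. Let $f_n\to f_\infty$ in $\mathcal D$, and let $f_n^N$ have Fourier transform $1_{|\xi|\le N}\hat f_n$. As $\mathcal D$ is open, there is $n_0\ge1$ such that $f_n^N\in\mathcal D$ for $n_0\le n\le\infty$ and $N\ge n_0$. Let $u_n$ and $u_n^N$ be the corresponding solutions. For $t\in I$, \eqref{two} gives
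\begin{align*}
\|1_{|\xi|>N}\hat u_n(t)\|_{L^2}&\le\|u_n(t)-u_n^N(t)\|_{L^2}+N^{-r}\|u_n^N(t)\|_{H^r}\\
&\lesssim\big\|\min(1,\la\xi\ra/N)^r\hat f_n\big\|_{L^2}.
\end{align*}
Square this and integrate against $N^{2s-1}dN$ over $N>M$, where $M\ge n_0$. Since $0<s<r$, we obtain
$$\int_{|\xi|>2M}|\xi|^{2s}|\hat u_n(t)|^2d\xi\lesssim\int\la\xi\ra^{2s}\min(1,\la\xi\ra/M)^{2(r-s)}|\hat f_n|^2d\xi.$$
Use this for $u_n$ and $u_\infty$, and use \eqref{two} for the frequencies $|\xi|\le2M$. The result is
$$\|u_n-u_\infty\|_{L^\infty_IH^s}\lesssim M^s\|f_n-f_\infty\|_{H^s}+\big\|\la\xi\ra^s\min(1,\la\xi\ra/M)^{r-s}\hat f_\infty\big\|_{L^2}.$$
Let $n\to\infty$ and then $M\to\infty$.
\end{proof}

\begin{remark}\label{only}
The exponent $r$ serves only for continuity in $H^s$. Existence, uniqueness and the $L^2$ Lipschitz bound in \eqref{two} use \eqref{H} only through \eqref{moser} for $G=F$ at the exponent $s$. This is the same inequality that \cite{HS} takes as given.
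\end{remark}

\subsection{Subcritical cases}

\begin{proof}[Proof of Theorem \ref{sub}]
Take $q=4$ in the first case, and $q$ slightly larger than $p-1$ in the other two. Then \eqref{q} holds and $\theta>0$. Given $R>0$, take $\delta=R$ and choose $T$ with $T^\theta R^{p-1}\le c$. By Proposition \ref{str}, $\mathcal D$ contains the ball $\|u_0\|_{H^s}<R/C_0$, and Proposition \ref{fixed} applies.
\end{proof}

\subsection{Scaling-critical cases}

\begin{proof}[Proof of Theorem \ref{crit}]
Take $q=p-1$, so that \eqref{q} holds with $s=s_c$, and $\theta=0$. Given $u_0$, pick $R>\|u_0\|_{H^{s_c}}$. As $p>2$, there is $\delta\in(0,R]$ with $\delta^{p-2}R\le c$. Since $U(t)u_0\in L^q_\R L^\infty$ and $q<\infty$, we have $u_0\in\mathcal D$ for small $T$, and Proposition \ref{fixed} applies.
\end{proof}

\section{Small Data Scattering}

\begin{proof}[Proof of Theorem \ref{scat}]
Apply Proposition \ref{fixed} with $q=p-1$, $T=\infty$ and $\delta=R=c^{1/(p-1)}$. If $\|u_0\|_{H^{s_c}}<R/C_0$, we get a solution on $I=[0,\infty)$ with $F(u)\in L^1_IH^{s_c}$. Set
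$$u_+=u_0+i\mu\int_0^\infty U(-\tau)F(u(\tau))\,d\tau.$$
By \eqref{duhamel}, $\|u(t)-U(t)u_+\|_{H^{s_c}}\le\int_t^\infty\|F(u(\tau))\|_{H^{s_c}}d\tau\to0$. Negative times follow from the symmetry $u(t)\mapsto\overline{u(-t)}$.
\end{proof}

\section{Ill-posedness}

We need a Lipschitz form of the chain rule. Lemma \ref{chain} for $G(z,w)=zw$, applied to $(f/\|f\|_{L^\infty},g/\|g\|_{L^\infty})$, gives
$$\|fg\|_{H^b}\lesssim\|f\|_{L^\infty}\|g\|_{H^b}+\|g\|_{L^\infty}\|f\|_{H^b},\qquad b>0.$$
Suppose that $p$ is an odd integer, or that $p\ge2$ and $b<p-1$. Then the lemma also applies to the real derivative $F'$. Writing $F(u)-F(v)=\int_0^1F'(v+\lambda(u-v))(u-v)\,d\lambda$ and $M=\|u\|_{L^\infty}+\|v\|_{L^\infty}$, we find
\begin{equation}\label{lip}
\begin{aligned}
\|F(u)-F(v)\|_{H^b}&\lesssim M^{p-1}\|u-v\|_{H^b}\\
&\quad+M^{p-2}(\|u\|_{H^b}+\|v\|_{H^b})\|u-v\|_{L^\infty}.
\end{aligned}
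\end{equation}
Under the hypotheses of Theorem \ref{ill} we can fix such a $b$ with $b>\frac d2$. Since $H^b\subset L^\infty$, the map $F$ is then Lipschitz on bounded subsets of $H^b$.

\begin{lemma}[Vanishing dispersion]\label{small}
Let $m_n:\R^d\to\R$ be measurable and tend to $0$ pointwise. Let $w_0\in H^b$ and $T<\infty$. For large $n$, the solution $w_n$ of
\begin{equation}\label{w}
i\partial_\tau w+m_n(-i\nabla)w+\mu F(w)=0,\qquad w(0)=w_0,
\end{equation}
exists on $[0,T]$, and it converges in $C([0,T];H^b)$ to $z(\tau)=w_0e^{i\mu\tau|w_0|^{p-1}}$.
\end{lemma}

\begin{proof}
The group $U_n(\tau)=e^{i\tau m_n(-i\nabla)}$ is unitary and strongly continuous on $H^b$. Picard iteration therefore solves \eqref{w} for as long as the $H^b$ norm stays bounded. For the symbol $0$ the solution is $z$. It remains in $H^b$ for all times, by $|z|=|w_0|$, Lemma \ref{chain} and Gronwall's inequality. Subtracting the integral equations gives
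\begin{align*}
w_n(\tau)-z(\tau)&=(U_n(\tau)-1)w_0+i\mu\int_0^\tau(U_n(\tau-\tau')-1)F(z)\,d\tau'\\
&\quad+i\mu\int_0^\tau U_n(\tau-\tau')\big(F(w_n)-F(z)\big)\,d\tau'.
\end{align*}
We have $|e^{i\tau m_n}-1|\le\min(2,T|m_n|)$ on $[0,T]$. By dominated convergence, the first line on the right is bounded in $H^b$ by a number $\epsilon_n\to0$. As long as $\|w_n-z\|_{H^b}\le1$, Gronwall's inequality gives $\|w_n-z\|_{H^b}\le C\epsilon_n$, with $C$ independent of $n$. For large $n$ this bound persists on $[0,T]$ by continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ill}]
Let $\omega(\xi)=|\xi|^{2\sigma}$. For $A,\Lambda>0$ and $v\in\R^d\setminus\{0\}$, put
\begin{equation}\label{frame}
u(t,x)=Ae^{i(v\cdot x+t\omega(v))}\,w\big(A^{p-1}t,\Lambda(x+t\nabla\omega(v))\big).
\end{equation}
Direct substitution shows that $u$ solves $(\textup{NLS}_\sigma)$ exactly when $w$ solves the equation in \eqref{w} with the symbol
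$$m(\eta)=A^{1-p}\big[\omega(v+\Lambda\eta)-\omega(v)-\Lambda\eta\cdot\nabla\omega(v)\big].$$

We let $V=|v|\to\infty$ along a sequence, with $\Lambda=V^\beta$ and $A=\epsilon V^{-s}\Lambda^{d/2}$. Here $\frac{2s}d<\beta<1$, which is possible because $s<\frac d2$. Then $A\to\infty$ and $\Lambda/V\to0$. For fixed $\eta$ and large $V$, Taylor's formula gives
$$|m(\eta)|\lesssim A^{1-p}V^{2\sigma-2}\Lambda^2|\eta|^2=\epsilon^{1-p}V^{e(\beta)}|\eta|^2,$$
where $e(\beta)=2\sigma-2+2\beta-(p-1)(\frac{\beta d}2-s)$. At the ends of the allowed interval,
$$e(1)=(p-1)(s-s_c),\qquad e\Big(\frac{2s}d\Big)=\frac4d(s-ds_g).$$
One of these numbers is negative, so we can fix $\beta$ with $e(\beta)<0$. Thus $m\to0$ pointwise and Lemma \ref{small} applies.

For any two functions related by the linear transformation \eqref{frame},
\begin{equation}\label{norm}
\|u(t)\|_{H^s}^2=\epsilon^2\int\Big(\frac{\la v+\Lambda\eta\ra}{V}\Big)^{2s}|\hat w(A^{p-1}t,\eta)|^2\,d\eta.
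\end{equation}
The weight is comparable to $1$ on the balls $|\eta|\le V/(2\Lambda)$, which exhaust $\R^d$.

Fix a Schwartz function $\varphi\neq0$ with $\hat\varphi$ compactly supported, and let $1<\alpha\le2$. Let $u_1,u_2$ be the solutions \eqref{frame} with $w(0)=\varphi$ and $w(0)=\alpha\varphi$. For large $V$, \eqref{norm} gives
$$\|u_j(0)\|_{H^s}\le C\epsilon,\qquad\|u_1(0)-u_2(0)\|_{H^s}\le C(\alpha-1)\epsilon.$$
At the time $\tau_0=1/(\alpha^{p-1}-1)$, the two limits $z_1,z_2$ from Lemma \ref{small} satisfy
$$|z_2(\tau_0)-z_1(\tau_0)|=|\varphi|\,\big|\alpha e^{i\mu|\varphi|^{p-1}}-1\big|\ge\big|\varphi\sin(|\varphi|^{p-1})\big|.$$
The right side has a positive $L^2$ norm that does not depend on $\alpha$. Let $t=A^{1-p}\tau_0$. By Lemma \ref{small} and \eqref{norm}, $\|u_1(t)-u_2(t)\|_{H^s}\gtrsim\epsilon$ for large $V$, with a constant independent of $\alpha$ and $\epsilon$. Also $t\to0$ as $V\to\infty$. To finish, replace $\epsilon$ by $\epsilon/C$, take $\alpha=1+\delta$, and take $V$ large.
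\end{proof}

\begin{remark}
Suppose that $p$ is an odd integer, or that $p\ge2$ and $s<p-1$. Let $X=L^\infty_IH^s\cap L^q_IL^\infty$. For the solutions of Proposition \ref{fixed}, \eqref{lip} gives $\|u-v\|_X\lesssim\|u_0-v_0\|_{H^s}+c\|u-v\|_X$. After decreasing $c$, the solution map is therefore Lipschitz on $\mathcal D$. In particular, for $d=1$ and $p\ge2$, it is Lipschitz near $0$ when $s=\max(s_c,s_g)$. By Theorem \ref{ill}, it is not uniformly continuous near $0$ for any smaller $s$.
\end{remark}

Finally, we show that \eqref{H} cannot simply be dropped. For $\sigma=1$, results of this kind are proved in \cite{CDW} and, in sharp form, in \cite{PT}.

\begin{proposition}[Nonexistence at high regularity]\label{rough}
Suppose that $p\ge2$ is not an odd integer and that
$$s>\max\Big(\lceil p\rceil+2\sigma+\frac12,\ \frac d2+1-\frac{d-1}p\Big).$$
Then some $u_0\in C_c^\infty(\R^d)$, which may be taken arbitrarily small, has no $H^s$ solution on any time interval. For fixed $p$ and large $d$, the condition holds with $s=s_c$.
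\end{proposition}

\begin{proof}
Write $x=(x_1,x')$; if $d=1$, ignore $x'$. Let $u_0=x_1\psi(x)$, where $\psi\in C_c^\infty$ is real, even in $x_1$, and $\psi(0)\ne0$. Suppose that $u$ is a solution on $[0,T]$. By \eqref{lip0} and Gronwall's inequality it is unique, and hence odd in $x_1$. Set
$$g(x_1)=\int_0^T\!\!\int F(u(t,x_1,x'))\,\psi(0,x')\,dx'\,dt.$$
Since $s>\frac32+(d-1)(\frac12-\frac1p)$, the trace and Sobolev inequalities embed $H^s$ in $C^1_b(\R_{x_1};L^p_{x'})$. As $u(t,0,x')=0$, it follows that
$$\lim_{x_1\to0}\frac{g(x_1)}{F(x_1)}=\int_0^T\!\!\int F(\partial_1u(t,0,x'))\,\psi(0,x')\,dx'\,dt.$$
The inner integral is continuous in $t$ and positive at $t=0$. After decreasing $T$, the limit is therefore nonzero. On the other hand, the equation gives
$$i\mu\int_0^TF(u)\,dt=u(T)-u_0-i\int_0^T(-\Delta)^\sigma u\,dt\in H^{s-2\sigma}.$$
Hence $g\in H^{s-2\sigma}(\R)\subset C^{\lceil p\rceil}(\R)$. By Taylor's theorem, such a function can be asymptotic at $0$ to a nonzero multiple of $|x_1|^{p-1}x_1$ only if $p$ is an odd integer. This is a contradiction.
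\end{proof}

\end{document}
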